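\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{Closed ideals and embedding codimension\\ in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\fcodim}{fcodim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
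\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Chiu, de Fernex, and Docampo about power series rings in infinitely many variables. Over a field, every finitely generated ideal is closed, but the initial ideal of a three-generated ideal need not be finitely generated. Over an arbitrary ring $S$, all finitely generated ideals are closed if and only if $S$ is $\Sigma$-pure-injective. We also show that their two notions of embedding codimension agree for every equicharacteristic local ring.
\end{abstract}

\section{Introduction}

Let $S$ be a nonzero commutative ring and $I$ a set, and write $S[[x_i: i\in I]]$ for the completion of the polynomial ring $S[x_i:i\in I]$ at the ideal of the variables. When $S$ is a field and $I$ is infinite, these rings are the ambient spaces for the local geometry of arc schemes, since every completed local ring of an arc scheme is a quotient of one of them. Such completions appear in the curve selection lemma \cite{Reg}, in the study of Mather--Jacobian discrepancies \cite{dFD}, and in the theorem of Drinfeld, Grinberg, and Kazhdan on the formal neighborhood of an arc \cite{GK,Dri}. They are usually not Noetherian, so the Artin--Rees lemma and the standard dimension theory of local rings do not apply to them.

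Chiu, de Fernex, and Docampo developed the commutative algebra of these rings in \cite{CdFD}. They note that an ideal with finitely generated initial ideal is itself finitely generated and closed, and they ask about the converse \cite[Proposition~2.7 and Question~2.8]{CdFD}:

\begin{quest}[finiteness problem]
Let $\fa\subset S[[x_i:i\in I]]$ be a finitely generated ideal. Is the initial ideal $\ini(\fa)$ finitely generated? Is $\fa$ at least closed?
\end{quest}

The same article measures the singularities of a possibly non-Noetherian local ring $A$ in two ways. The \emph{embedding codimension} $\ecodim(A)$ is the codimension of the tangent cone in the tangent space. If $A$ is equicharacteristic, the \emph{formal embedding codimension} $\fcodim(A)$ is the least height of an ideal presenting $\widehat A$ as a quotient of a power series ring. It is proved there that $\ecodim(A)\le\fcodim(A)$, with equality if $A$ has finite embedding dimension or is the local ring of an arc scheme at a rational point. (Chiu \cite{Chi} has since studied $\ecodim$ further at arcs with arbitrary residue field.) This leaves a second question:

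\begin{quest}[comparison problem]
Is $\ecodim(A)=\fcodim(A)$ for every equicharacteristic local ring $A$?
\end{quest}

In this paper we settle both problems. The first theorem determines exactly the coefficient rings for which finitely generated ideals are closed:

\begin{thm}\label{introclosed}
Let $I$ be infinite. Every finitely generated ideal of $S[[x_i:i\in I]]$ is closed if and only if $S$ is $\Sigma$-pure-injective, that is, satisfies the descending chain condition on annihilators of elements of finitely presented $S$-modules.
\end{thm}

For Noetherian $S$ this condition says that $S$ is Artinian. So the answer is positive over every field, and negative over $\mathbb Z$ and over every discrete valuation ring. The other half of the finiteness problem has a negative answer for every $S$:

\begin{thm}\label{introinitial}
Let $I$ be infinite. There is a three-generated ideal of $S[[x_i:i\in I]]$ for which neither the initial ideal nor the module of syzygies is finitely generated, and for which the Artin--Rees lemma fails. In particular, this ring is not coherent.
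\end{thm}

This contrasts with the graded situation, where finitely many forms, even in infinitely many variables, lie in a Noetherian polynomial subring over which the ambient ring is free \cite{AH,ESS}. Although an initial ideal can be large, it always has the expected height, and this solves the comparison problem:

\begin{thm}\label{introheight}
If $k$ is a field and $\fa$ is any proper ideal of $k[[x_i:i\in I]]$, then $\hgt\fa=\hgt\ini(\fa)$.
\end{thm}

\begin{cor}\label{introcodim}
Every equicharacteristic local ring $A$ satisfies $\ecodim(A)=\fcodim(A)$.
\end{cor}

To prove closedness we pass from ideals to submodules, and study the initial forms of syzygies modulo high powers of the variables, one degree at a time. In a fixed degree, the terms involving variables outside a suitable finite set are accounted for by lower degrees. What remains lies in a finite free $S$-module, where the chain condition applies; a limit argument of the kind used for Chevalley's lemma \cite{Che} then finishes the proof. The counterexamples rest on the idea of Burch and Kohn \cite{Bur,Koh} that three generators suffice to encode complicated ideals. We use it in the form found in \cite{McC} and iterate it infinitely often; a related construction with finitely many levels appears in \cite{BMN}. For the heights we use a Noether normalization, in the spirit of the theory of Banach analytic sets of finite codimension \cite{Ram}.

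Section~\ref{series} fixes notation and recalls what we need from \cite{CdFD}. Section~\ref{modules} treats closures of submodules, and Section~\ref{three} constructs the three-generated ideals. The theorems above are proved in Section~\ref{mainresults}, and Section~\ref{questions} records some remaining questions.

\section{Power series rings and embedding codimension}
\label{series}

Throughout we write
$$
P=S[x_i:i\in I],\qquad R=S[[x_i:i\in I]]=\varprojlim_n P/(x_i:i\in I)^n,
$$
and $S[x_J]$ for the polynomial ring on the variables indexed by $J\subset I$. An element of $R$ is a sum $f=\sum_{d\ge0}f_d$, where $f_d\in P_d$ is a homogeneous \emph{polynomial} of degree $d$. Thus each truncation of $f$ involves only finitely many variables, although $f$ may involve infinitely many. The order of $f\ne0$ is the least $d$ with $f_d\neq0$, and this $f_d$ is the initial form $\ini(f)$.

Let $\m_n\subset R$ be the ideal of series of order at least $n$, with $\m_n=R$ for $n\le0$. Then $R$ is complete and separated for this filtration, and $\gr R=P$.

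\begin{dfn}
The \emph{closure} of a submodule $N\subset R^s$ is
$$
\overline N=\bigcap_n\,(N+\m_nR^s),
$$
and $N$ is \emph{closed} if $\overline N=N$. The \emph{initial ideal} of an ideal $\fa\subset R$ is the homogeneous ideal $\ini(\fa)\subset P$ whose degree $d$ part is $\{f_d: f\in\fa\cap\m_d\}$.
\end{dfn}

\begin{exa}
The ideal generated by all the variables of $S[[x_1,x_2,\dots]]$ is not closed. Its closure contains $\sum_i x_i^i$, whereas each of its elements vanishes after finitely many variables are set to zero.
\end{exa}

The height of an ideal is the infimum of the heights of the primes containing it, taken in $\mathbb N\cup\{\infty\}$.

\begin{dfn}[\cite{CdFD}]
Let $(A,\n,k)$ be a local ring and $\gamma\colon\Sym_k(\n/\n^2)\to\gr A$ the natural surjection. Then
$$\ecodim(A)=\hgt\ker\gamma.$$
If $A$ is equicharacteristic, a \emph{formal embedding} of $A$ is a continuous surjection $\tau\colon k[[x_i:i\in I]]\to\widehat A$, and $\fcodim(A)$ is the infimum of $\hgt\ker\tau$ over all formal embeddings.
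\end{dfn}

We use the following two facts only in the proof of Corollary~\ref{introcodim}:

\begin{prop}[{\cite[Proposition~3.7, Remark~3.8, Theorem~7.8]{CdFD}}]
\label{known}
Let $A$ be an equicharacteristic local ring.
\begin{enumerate}
\item There is a formal embedding $\tau$, with variables corresponding to a basis of $\n/\n^2$, such that $\gr\tau=\gamma$.
\item $\ecodim(A)\le\fcodim(A)$.
\end{enumerate}
\end{prop}

We also need a standard description of heights in $P$, which we prove for completeness.

\begin{lem}
\label{polyheight}
Let $S=k$ be a field and $\fb\subset P$ a proper homogeneous ideal. Then $\hgt\fb$ is the supremum of the lengths of homogeneous regular sequences in $\fb$.
\end{lem}

\begin{proof}
For finite $J\subset I$ put $\fb_J=\fb\cap k[x_J]$. Since $k[x_J]$ is Cohen--Macaulay and $P$ is free over it, the supremum in question is $c=\sup_J\hgt\fb_J$. A prime of $k[x_J]$ extends to a prime of $P$ of the same height, because any finite chain of primes of $P$ remains strict in some $k[x_{J'}]$ with $J'\supset J$ finite. Hence $\hgt\fb\ge c$.

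Suppose $c<\infty$. For each $J$ with $\hgt\fb_J=c$, let $\Sigma_J$ be the finite nonempty set of primes $\fp P$, where $\fp\supset\fb_J$ is a prime of $k[x_J]$ of height $c$. If $J\subset J'$, a height $c$ prime containing $\fb_{J'}$ contracts to a prime of $k[x_J]$ of height at least $c$, and so is extended from that contraction. Thus $\Sigma_{J'}\subset\Sigma_J$. It follows that the sets $\Sigma_J$ have a common element, which is a prime of height $c$ containing $\fb$.
\end{proof}

\section{Closures of submodules}
\label{modules}

We begin with the condition on the coefficient ring.

\begin{dfn}
A submodule of $S^m$ is \emph{definable} if it is the kernel of a linear map from $S^m$ to a finitely presented $S$-module. The ring $S$ is \emph{$\Sigma$-pure-injective} if it satisfies the descending chain condition on definable ideals.
\end{dfn}

\begin{rem}
\label{artinian}
Definable ideals are also called finite matrix subgroups of $S$. By \cite{GJ,Zim}, the chain condition is equivalent to the pure-injectivity of all direct sums of copies of $S$. This explains the name, but we use only the chain condition. Every finitely generated ideal is definable, so a Noetherian ring is $\Sigma$-pure-injective exactly when it is Artinian.
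\end{rem}

\begin{lem}
\label{dcc}
If $S$ is $\Sigma$-pure-injective, then for every $m$ the definable submodules of $S^m$ satisfy the descending chain condition.
\end{lem}

\begin{proof}
Let $H$ be the kernel of $\phi\colon S^{m-1}\oplus S\to C$, with $C$ finitely presented. Then $H\cap S^{m-1}$ is definable. So is the projection of $H$ to the last coordinate, which is the kernel of $S\to C/\phi(S^{m-1})$. A descending chain stabilizes once these intersections and projections do, and we conclude by induction on $m$.
\end{proof}

Now fix an $R$-linear map $F\colon R^r\to R^s$. We consider its approximate syzygies and their initial forms:
$$
K_n=F^{-1}(\m_nR^s),\qquad V(n,d)=\{a_d: a\in K_n\cap\m_dR^r\}\subset P_d^r.
$$
Both decrease with $n$, and we put $V(\infty,d)=\bigcap_nV(n,d)$. Since $K_n$ is an $R$-module, we have
\begin{equation}
\label{mult}
P_e\cdot V(\infty,d)\subset V(\infty,d+e).
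\end{equation}
The module $P_d^r$ has infinite rank when $d>0$ and $I$ is infinite. The main point is that the chain stabilizes nonetheless:

\begin{lem}
\label{stable}
If $S$ is $\Sigma$-pure-injective, then for each $d$ we have $V(n,d)=V(\infty,d)$ for all $n\gg0$.
\end{lem}

\begin{proof}
By induction on $d$, choose $n_0$ such that $V(n_0,e)=V(\infty,e)$ for all $e<d$, and put $n_1=n_0+d$. Choose a finite set $J\subset I$ and a matrix $F_0$ over $S[x_J]$ with $F\equiv F_0$ modulo $\m_{n_1}$. Write
$$P_d^r=U\oplus U',$$
where $U=S[x_J]_d^r$ is finite free and $U'$ is spanned by the monomial vectors that involve a variable outside $J$.

We claim that the $U'$-component of any $v\in V(n_1,d)$ lies in $V(\infty,d)$. Say $v=a_d$ with $a\in K_{n_1}\cap\m_dR^r$. Expand $a=\sum_\mu \mu\, a^{\mu}$, where $\mu$ runs over the monomials in the variables outside $J$ and $a^\mu\in S[[x_J]]^r$. We have $F_0a\in\m_{n_1}R^s$, and taking the coefficient of $\mu$ gives $F_0a^\mu\in\m_{n_1-\deg\mu}R^s$. The same then holds for $Fa^\mu$. So if $1\le\deg\mu\le d$, then
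$$a^\mu\in K_{n_0}\cap\m_{d-\deg\mu}R^r,$$
and the part $v^\mu$ of $a^\mu$ of degree $d-\deg\mu$ lies in $V(\infty,d-\deg\mu)$. The $U'$-component of $v$ is the finite sum $\sum_{1\le\deg\mu\le d}\mu\, v^\mu$, so the claim follows from \eqref{mult}.

By the claim, for all $n\ge n_1$ we have
$$
V(n,d)=\bigl(V(n,d)\cap U\bigr)\oplus\bigl(V(\infty,d)\cap U'\bigr).
$$
By Lemma~\ref{dcc}, it now suffices to show that $V(n,d)\cap U$ is definable in $U$ for each $n>d$. Choose a finite set $J'\supset J$ containing the variables that occur in $F$ modulo $\m_n$. An element $v\in U$ lies in $V(n,d)$ if and only if $F(v+b)\in\m_nR^s$ for some $b\in\m_{d+1}R^r$. After setting the variables outside $J'$ to zero and truncating, we may take $b$ in the finite free $S$-module $B=\bigoplus_{d<e<n}S[x_{J'}]_e^r$. Hence $V(n,d)\cap U$ is the kernel of the map
$$
U\longrightarrow \bigl(S[x_{J'}]/(x_{J'})^n\bigr)^s\big/F(B)
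$$
induced by $F$, and the target is a finitely presented $S$-module.
\end{proof}

\begin{prop}
\label{closed}
If $S$ is $\Sigma$-pure-injective, then every finitely generated submodule $N\subset R^s$ is closed.
\end{prop}

\begin{proof}
Write $N$ as the image of $F\colon R^r\to R^s$. By Lemma~\ref{stable} there are integers $\nu(0)<\nu(1)<\cdots$ with $V(\nu(d),e)=V(\infty,e)$ for all $e\le d$. If $a\in K_{\nu(d)}$ has order $e\le d$, some element of $K_{\nu(d+1)}$ therefore has the same initial form, and subtracting it raises the order of $a$. After at most $d+1$ such steps we obtain
\begin{equation}
\label{ML}
K_{\nu(d)}\subset K_{\nu(d+1)}+\m_{d+1}R^r.
\end{equation}

Let $g\in\overline N$. We construct vectors $a^{(d)}\in R^r$ with
$$
g-Fa^{(d)}\in\m_{\nu(d)}R^s,\qquad a^{(d+1)}-a^{(d)}\in\m_{d+1}R^r.
$$
The vector $a^{(0)}$ exists because $g\in\overline N$. Given $a^{(d)}$, choose any $a'$ with $g-Fa'\in\m_{\nu(d+1)}R^s$. Then $a^{(d)}-a'\in K_{\nu(d)}$, so by \eqref{ML} it equals $z+w$ with $z\in K_{\nu(d+1)}$ and $w\in\m_{d+1}R^r$. Put $a^{(d+1)}=a'+z=a^{(d)}-w$. The sequence converges to some $a\in R^r$, and $Fa=g$.
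\end{proof}

\section{Three-generated ideals}
\label{three}

In this section $S$ is arbitrary and $I$ is infinite, and we give new names to countably many of the variables. The first lemma places a finitely generated ideal inside a three-generated one (compare \cite{Bur,Koh,McC}).

\begin{lem}
\label{step}
Let $x,y$ be two variables, and let $g_0,\dots,g_{r-1}\in R$ be series not involving them. Put
$$
\fg=(g_0,\dots,g_{r-1}),\qquad c=\sum_{j=0}^{r-1}x^{r-1-j}y^jg_j,\qquad \ff=(x^r,y^r,c).
$$
Let $\rho\colon R\to R$ send a series to its coefficient of $(xy)^{r-1}$, a series in the other variables. Then
$$
(xy)^{r-1}\fg\subset\ff\qquad\text{and}\qquad\rho(\m_d\ff)\subset\m_{d-r+1}\,\fg\quad\text{for all }d\ge0.
$$
In particular, $\rho(\ff)\subset\fg$.
\end{lem}

\begin{proof}
Modulo $(x^r,y^r)$ we have $x^jy^{r-1-j}c\equiv(xy)^{r-1}g_j$, which gives the first inclusion. For the second, $\rho$ vanishes on $(x^r,y^r)$ and is linear over the series not involving $x,y$. For $h\in\m_d$ we thus have
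$$\rho(hc)=\sum_j\rho(hx^{r-1-j}y^j)\,g_j,$$
and each coefficient has order at least $d+(r-1)-2(r-1)$.
\end{proof}

We now iterate. For each $n\ge1$ take variables $x_n,y_n$ and a finite set of variables $z_n$, all distinct, together with a finite (possibly empty) list $L_n$ of linear forms in $S[z_n]$. Put $r_n=3+|L_n|$. We define series $c_n$ by
\begin{equation}
\label{recursion}
c_n=\sum_{j=0}^{r_n-1}x_n^{r_n-1-j}y_n^jg_{n,j},\qquad
(g_{n,0},\dots,g_{n,r_n-1})=\bigl(L_n,\ x_{n+1}^{r_{n+1}},\ y_{n+1}^{r_{n+1}},\ c_{n+1}\bigr).
\end{equation}
This has the form $c_n=p_n+y_n^{r_n-1}c_{n+1}$ with $p_n$ a polynomial, and so is solved by the convergent sum
$$
c_n=\sum_{m\ge n}\Bigl(\prod_{n\le l<m}y_l^{r_l-1}\Bigr)p_m .
$$
Note that $c_{n+1}$ does not involve $x_j$, $y_j$, or $z_j$ for $j\le n$. Put
$$
\fa_n=(x_n^{r_n},y_n^{r_n},c_n),\qquad \fb_n=(L_1,\dots,L_n)+\fa_{n+1},\qquad w_n=\prod_{j=1}^n(x_jy_j)^{r_j-1}.
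$$
Let $\rho_n$ extract the coefficient of $(x_ny_n)^{r_n-1}$, and let $\sigma_n=\rho_n\circ\cdots\circ\rho_1$. Thus $\sigma_n(hw_n)$ is obtained from $h$ by setting $x_1,y_1,\dots,x_n,y_n$ to zero.

\begin{lem}
\label{nested}
For all $n$ we have $w_n\fb_n\subset\fa_1$ and $\sigma_n(\fa_1)\subset\fb_n$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{step} with $\ff=\fa_n$ and $\fg=(L_n)+\fa_{n+1}$. Since $L_1,\dots,L_{n-1}$ do not involve $x_n,y_n$, we get $(x_ny_n)^{r_n-1}\fb_n\subset\fb_{n-1}$ and $\rho_n(\fb_{n-1})\subset\fb_n$. As $\fb_0=\fa_1$, the lemma follows by induction.
\end{proof}

\section{The main results}
\label{mainresults}

We first prove Theorem~\ref{introclosed}, in a more precise form.

\begin{thm}
\label{mainclosed}
If $I$ is infinite, the following are equivalent:
\begin{enumerate}
\item $S$ is $\Sigma$-pure-injective.
\item Every finitely generated submodule of a finite free $R$-module is closed.
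\item Every ideal of $R$ generated by three elements is closed.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{closed} shows that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails. Choose definable ideals $H_1\supsetneq H_2\supsetneq\cdots$ and elements $\pi_n\in H_n\setminus H_{n+1}$.

Each $H_n$ is the annihilator of an element of a finitely presented module. Present this module using a finite set of variables $z_n$ as generators and a finite list $L_n$ of linear forms as relations, and represent the element by a linear form $\lambda_n\in S[z_n]$. Then
$$
H_n=\{s\in S: s\lambda_n\text{ lies in the $S$-span of }L_n\}.
$$
Apply the construction of Section~\ref{three} to these lists. By Lemma~\ref{nested},
\begin{equation}
\label{kills}
\pi_jw_n\lambda_n\in\fa_1\qquad\text{for }j\ge n.
\end{equation}
Take further variables $u_n,v_n$ for $n\ge1$, and set
$$
\varepsilon=\sum_{n\ge1}v_nw_n\lambda_n,\qquad g=\sum_{n\ge1}v_nw_n\lambda_n\sum_{j<n}\pi_ju_j,\qquad \fc=\fa_1+(\varepsilon).
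$$
Both series converge because $\deg w_n\to\infty$. We will show that $g\in\overline\fc\setminus\fc$.

Consider $g-\bigl(\sum_{j<m}\pi_ju_j\bigr)\varepsilon$ as a sum over $n$. The terms with $n\le m$ lie in $\fa_1$ by \eqref{kills}, and the others have order greater than $\deg w_m$. Letting $m\to\infty$ gives $g\in\overline\fc$.

Suppose that $g-a\varepsilon\in\fa_1$ for some $a\in R$. The linear part of $a$ is a polynomial, so some $u_j$ does not occur in it. Put $n=j+1$. Expand in all the variables $u$ and $v$, and take the coefficient of the monomial $u_jv_n$. This operation preserves $\fa_1$, whose generators do not involve these variables, and so
$$
(\pi_j-a')\,w_n\lambda_n\in\fa_1,
$$
where $a'$ is the coefficient of $u_j$ in $a$. By the choice of $j$ we have $a'\in\m_1$. Applying $\sigma_n$ and Lemma~\ref{nested}, we get $(\pi_j-a'')\lambda_n\in\fb_n$ for some $a''\in\m_1$. Now compare parts of degree one. Since $\fa_{n+1}\subset\m_2$, the form $\pi_j\lambda_n$ lies in the $S$-span of $L_1,\dots,L_n$. These lists involve disjoint sets of variables, so it lies in the span of $L_n$. This says that $\pi_j\in H_{j+1}$, a contradiction.

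It remains to pass from the four generators of $\fc$ to three. Apply Lemma~\ref{step} to them, with two new variables $x,y$. The resulting three-generated ideal $\ff$ satisfies $(xy)^3\fc\subset\ff$ and $\rho(\ff)\subset\fc$. The first inclusion gives $(xy)^3g\in\overline\ff$, and the second gives $(xy)^3g\notin\ff$. So (3) fails.
\end{proof}

\begin{cor}
\label{arcclosed}
Let $X$ be a scheme of finite type over a field $k$, and let $\alpha$ be a $k$-rational point of its arc scheme $X_\infty$ such that the generic point of the arc maps to the smooth locus of $X$. Then every finitely generated ideal of $\widehat\cO_{X_\infty,\alpha}$ is closed.
\end{cor}

\begin{proof}
By the theorem of Drinfeld, Grinberg, and Kazhdan \cite{GK,Dri}, this ring is the completed tensor product of a power series ring over $k$ with the completed local ring of a finite type $k$-scheme at a rational point. It is therefore a topological quotient $R/\overline\fa$, with $S=k$ and $\fa$ finitely generated. By Proposition~\ref{closed} we have $\overline\fa=\fa$. So the preimage in $R$ of a finitely generated ideal is finitely generated, and hence closed.
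\end{proof}

For Theorem~\ref{introinitial} we take every list $L_n$ to be empty.

\begin{thm}
\label{maininitial}
Let $I$ be infinite, and let $\fa=(x_1^3,y_1^3,c_1)\subset R$, where
$$
c_1=\sum_{n\ge1}(y_1\cdots y_{n-1})^2\bigl(x_n^2x_{n+1}^3+x_ny_ny_{n+1}^3\bigr).
$$
\begin{enumerate}
\item There is no integer $e$ such that $\fa\cap\m_d\subset\m_{d-e}\,\fa$ for all $d$.
\item The ideal $\ini(\fa)$ is not finitely generated.
\item The module of syzygies of $x_1^3,y_1^3,c_1$ is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
In the notation of Section~\ref{three} we have $r_n=3$, $\fa=\fa_1$, $\fb_n=\fa_{n+1}$, and $\deg w_n=4n$. The recursion \eqref{recursion} reads
$$c_n=x_n^2x_{n+1}^3+x_ny_ny_{n+1}^3+y_n^2c_{n+1},$$
so each $c_n$ has order $5$.

(1) By Lemma~\ref{nested}, $w_nx_{n+1}^3\in\fa\cap\m_{4n+3}$. If this element were in $\m_{2n+1}\fa$, then $n$ applications of Lemma~\ref{step} would give
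$$x_{n+1}^3=\sigma_n(w_nx_{n+1}^3)\in\m_1\fa_{n+1}\subset\m_4,$$
which is false. So $e>2n+2$ would have to hold for all $n$.

(2) Suppose that $\ini(\fa)$ is generated by the initial forms of $f_1,\dots,f_m\in\fa$, all of order at most $e$. From any element of $\fa\cap\m_d$ we can subtract a combination of the $f_j$ with coefficients in $\m_{d-e}$ to obtain an element of $\fa\cap\m_{d+1}$. Repeating this and summing the coefficients shows that $\fa\cap\m_d\subset\m_{d-e}\,\fa$, contrary to (1).

(3) Let $R_n\subset R$ be the ring of series not involving $x_j,y_j$ for $j<n$, so that $R_1=R$ and $R_n=R_{n+1}[[x_n,y_n]]$. Let $Z_n\subset R_n^3$ be the module of syzygies of $x_n^3,y_n^3,c_n$. The entries of such a syzygy have no constant term, as one sees from the coefficients of $x_n^3$, $y_n^3$, and $x_n^2x_{n+1}^3$. Fix a residue field $\kappa$ of $S$ at a maximal ideal, regard it as a quotient of each $R_n$, and put
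$$\beta_n=\dim_\kappa(Z_n\otimes_{R_n}\kappa)\in\mathbb N\cup\{\infty\}.$$
It is enough to show that $\beta_n\ge\beta_{n+1}+2$ for all $n$, since then $\beta_1=\infty$.

Write $x=x_n$, $y=y_n$, and $c_n=x^2g_0+xyg_1+y^2g_2$, where $(g_0,g_1,g_2)=(x_{n+1}^3,y_{n+1}^3,c_{n+1})$. The ring $R_n/(x^3,y^3)$ is free over $R_{n+1}$ on the monomials $x^iy^j$ with $i,j\le2$. Grade it by degree in $x,y$. The annihilator $C$ of $c_n$ in this ring is graded, and the third coordinate maps $Z_n$ onto $C$. Its first graded pieces are as follows.
\begin{itemize}
\item $C_0=0$, because $g_0$ is a nonzerodivisor.
\item $C_1=0$. Indeed, multiplication by $c_n$ from degree $1$ to degree $3$ has determinant $\pm(g_1^2-g_0g_2)$. This is a nonzerodivisor, since its initial form is $\pm y_{n+1}^6$.
\item $C_2\cong Z_{n+1}$, because $(a_0y^2+a_1xy+a_2x^2)c_n=(a_0g_0+a_1g_1+a_2g_2)x^2y^2$.
\item $C_3=R_{n+1}x^2y\oplus R_{n+1}xy^2$, because the ring vanishes in degree $5$.
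\end{itemize}
Since the entries of elements of $Z_{n+1}$ have no constant term, $xC_2+yC_2$ maps to zero in $C_3\otimes_{R_{n+1}}\kappa$. Thus $C\otimes_{R_n}\kappa$ has dimension $\beta_{n+1}$ in degree $2$ and dimension $2$ in degree $3$, which gives the inequality.
\end{proof}

We turn now to heights. Here $I$ is arbitrary, and the ideal need be neither finitely generated nor closed.

\begin{thm}
\label{mainheight}
If $S=k$ is a field, then $\hgt\fa=\hgt\ini(\fa)$ for every proper ideal $\fa\subset R$.
\end{thm}

\begin{proof}
We begin with a normalization lemma, which holds over finite fields as well:

\begin{lem}
\label{normalization}
Let $f_1,\dots,f_c\in\m_1$ be series whose initial forms are a regular sequence in $P$. Then $R$ is finite free over a subring $Q\cong k[[t_i:i\in I]]$ in which $f_1,\dots,f_c$ are variables $t_1,\dots,t_c$. Moreover, if $\fa\supset(f_1,\dots,f_c)$ is a proper ideal with $\hgt\ini(\fa)=c$, then $\fa\cap Q=(t_1,\dots,t_c)Q$.
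\end{lem}

\begin{proof}
The forms $g_j=\ini(f_j)$ lie in a polynomial ring on finitely many variables, which we label $x_1,\dots,x_m$. Extend them to a homogeneous system of parameters $g_1,\dots,g_m$ of that ring. Put $g_i=x_i$ for all other $i\in I$, and $f_i=g_i$ for $i\notin\{1,\dots,c\}$. The $g_i$ are algebraically independent, and $P$ has a finite homogeneous basis $b_1,\dots,b_l$ over $k[g_i:i\in I]$.

Give $t_i$ the weight $\deg g_i$. These weights are positive and bounded, so the completion of $k[t_i:i\in I]$ for the weight filtration is $Q=k[[t_i:i\in I]]$. Define $\phi\colon Q\to R$ by $t_i\mapsto f_i$. The map
$$
Q^l\to R,\qquad (q_j)\mapsto\sum_j\phi(q_j)b_j,
$$
is filtered if the $j$-th basis vector has weight $\deg b_j$, and it induces an isomorphism of associated graded modules. Both sides are complete and separated, so it is an isomorphism. We identify $Q$ with its image under $\phi$.

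For the last statement, suppose that $\fa\cap Q$ is larger than $(t_1,\dots,t_c)Q$. Then it contains a series $q\ne0$ not involving $t_1,\dots,t_c$, and $q$ has no constant term because $\fa$ is proper. Let $q'$ be the part of $q$ of lowest weight. The initial form of $q$ in $R$ is $q'(g)$, the result of substituting $g_i$ for $t_i$. The sequence $t_1,\dots,t_c,q'$ is regular in $k[t_i:i\in I]$, so by freeness $g_1,\dots,g_c,q'(g)$ is a regular sequence in $P$. It lies in $\ini(\fa)$, and this contradicts Lemma~\ref{polyheight}.
\end{proof}

Write $h(\fa)=\hgt\ini(\fa)$. By Lemma~\ref{polyheight}, for each integer $c\le h(\fa)$ we can apply Lemma~\ref{normalization} to suitable $f_1,\dots,f_c\in\fa$. Any prime containing $\fa$ then contracts to a prime of $Q$ containing the chain of primes
$$0\subsetneq(t_1)\subsetneq\dots\subsetneq(t_1,\dots,t_c).$$
Going-down for the flat extension $Q\subset R$ gives $\hgt\fa\ge c$. Thus $\hgt\fa\ge h(\fa)$.

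We next prove the reverse inequality for a prime $\fq$, and we may assume that $h(\fq)<\infty$. If $\fp\subsetneq\fq$ is a smaller prime, then $h(\fp)<h(\fq)$. Otherwise both would equal the same integer $c$, and Lemma~\ref{normalization}, applied to $c$ elements of $\fp$, would give $\fp\cap Q=\fq\cap Q$. This is impossible in an integral extension. So $h$ decreases strictly along any descending chain of primes starting at $\fq$, and therefore $\hgt\fq\le h(\fq)$.

Finally, let $\fa$ be any proper ideal with $h(\fa)=c<\infty$, and choose $Q$ using $c$ elements of $\fa$. The previous paragraph applies to the power series ring $Q$, with its standard filtration, and shows that the prime $\fa\cap Q=(t_1,\dots,t_c)Q$ has height at most $c$. By lying-over there is a prime $\fp\supset\fa$ of $R$ with $\fp\cap Q=\fa\cap Q$, and by incomparability $\hgt\fp\le c$. Hence $\hgt\fa\le h(\fa)$.
\end{proof}

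\begin{cor}
For every equicharacteristic local ring $A$ we have $\ecodim(A)=\fcodim(A)$. In particular, the two invariants agree at every point of the arc scheme of any scheme over a field.
\end{cor}

\begin{proof}
Take $\tau\colon R\to\widehat A$ with $\gr\tau=\gamma$, as in Proposition~\ref{known}(1). Clearly $\ini(\ker\tau)\subset\ker\gamma$. Conversely, let $p\in\ker\gamma$ be a form of degree $d$. Then $\tau(p)$ vanishes in $A/\n^{d+1}$. Since $\gr\tau$ is surjective and $R$ is complete, successive approximation gives $q\in\m_{d+1}$ with $\tau(q)=\tau(p)$. So $p-q\in\ker\tau$, and $\ker\gamma=\ini(\ker\tau)$. By Theorem~\ref{mainheight},
$$
\fcodim(A)\le\hgt\ker\tau=\hgt\ker\gamma=\ecodim(A),
$$
and Proposition~\ref{known}(2) is the opposite inequality.
\end{proof}

Although $R$ is not coherent, Krull's bound on the height of an ideal survives:

\begin{cor}
If $S=k$ is a field, a proper ideal $\fa\subset R$ generated by $r$ elements has height at most $r$.
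\end{cor}

\begin{proof}
Let $c\le\hgt\fa=\hgt\ini(\fa)$ be an integer, and apply Lemma~\ref{normalization} to $c$ elements of $\fa$. Map $Q$ onto $k[[t_1,\dots,t_c]]$ by setting the other variables to zero. Then $R\otimes_Qk[[t_1,\dots,t_c]]$ is a Noetherian local ring of dimension $c$. The ideal generated by $\fa$ in it contains $t_1,\dots,t_c$, and so is primary to the maximal ideal. Hence $c\le r$.
\end{proof}

\section{Further questions}
\label{questions}

The results above leave some finer finiteness questions open. We take $S$ to be a field.

\begin{rem}
A prime $\fp\subset R$ of finite height is closed. Indeed, $\fp$ and $\overline\fp$ have the same initial ideal, so by Theorem~\ref{mainheight} and Lemma~\ref{normalization} they have the same contraction to a suitable $Q$. On the other hand, every nonzero ideal of the domain $R/\fp$ meets $Q/(\fp\cap Q)$ nontrivially. We do not know whether such a prime must be finitely generated.
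\end{rem}

\begin{rem}
The proof of Proposition~\ref{closed} gives a weak form of the Artin--Rees lemma. If $g\in N\cap\m_{\nu(d)}R^s$, we may start the approximation at $a^{(d)}=0$, and so
$$N\cap\m_{\nu(d)}R^s\subset\m_{d+1}N.$$
By Theorem~\ref{maininitial}, the difference $\nu(d)-d$ cannot be bounded in general. It would be useful to have a geometric description of the ideals for which it can.
\end{rem}

\begin{rem}
Corollary~\ref{arcclosed} uses the finite-dimensional model of the formal neighborhood of an arc. No such model exists for a rational arc contained in the singular locus \cite{CdFD}, and our argument does not decide whether finitely generated ideals of $\widehat\cO_{X_\infty,\alpha}$ are closed at such an arc.
\end{rem}

\end{document}
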